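\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gr}[1]{\mathbf{gr}(#1)}
\newcommand{\rto}{\nrightarrow}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Barr}[1]{\overline{#1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

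\title{Exact Barr and full abstraction theorems\\ for parametrized functors and monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parametrized lax extension makes a functor $T:\Set^\op\times\Set\times\Set\to\Set$ act on relations, and induces a bisimilarity relative to relations on the parameters. Dal Lago and Galal showed that the Barr construction gives such an extension when $T$ preserves weak pullbacks in its covariant variables and has an interchange property, and that normal extensions are fully abstract.

We replace these sufficient conditions by exact ones. The Barr construction is a lax extension if and only if $T$ preserves weak pullbacks in its covariant variables. For arbitrary $T$, we describe all lax extensions in terms of the functors $T(A,-,-)$ and reduce the existence of a normal one to ordinary endofunctors. When $T(-,-,1)$ is not constant, full abstraction is equivalent to normality on non-empty sets. Two further strengthenings fail. A functor can preserve weak pullbacks in each covariant variable separately and have no fully abstract lax extension. A parametrized monad can have a normal lax extension as a functor and none as a monad.
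\end{abstract}

\paragraph*{Introduction}

Bisimulation proofs for coalgebras $X\to F(X)$ require a way of applying $F$ to relations. For endofunctors of $\Set$, two theorems govern this. Barr's construction is a lax extension exactly when $F$ preserves weak pullbacks~\cite{Barr,Trnkova,CKW}. A lax extension that is \emph{normal}, meaning that it preserves identity relations, is \emph{fully abstract}: its bisimilarity coincides with behavioral equivalence~\cite{MV,Relators}.

Dal Lago and Galal~\cite{DG} carried this theory over to functors $T:\Set^\op\times\Set\times\Set\to\Set$ and to Atkey's parametrized monads~\cite{Atkey}. They define four versions $\cL_1,\dots,\cL_4$ of the Barr construction. On endorelations, the largest one, $\cL_4$, is essentially the canonical lifting of mixed variance bifunctors of Urbat et al.~\cite{Urbat}. Dal Lago and Galal prove that $\cL_4$ is a lax extension under two hypotheses: the functors $T(A,-,-)$ preserve weak pullbacks, and $T$ has a \emph{weak interchange property}. They also give a full abstraction theorem for normal extensions. Both results provide sufficient conditions only.

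The purpose of this paper is to find the exact conditions. We show that a parametrized lax extension is the same thing as a family of lax extensions of the functors $T(A,-,-)$ that is stable under change of $A$. It follows that $\cL_4$ is a lax extension \emph{if and only if} these functors preserve weak pullbacks (Theorem~\ref{thm:barr}). The same description gives a least extension for every $T$, and connects its normality to the criteria for endofunctors of Goncharov, Hofmann, Nora, Schr\"oder and Wild~\cite{Identity}. We then characterize the fully abstract extensions (Theorems~\ref{thm:fa} and~\ref{thm:fa-normal}).

One would like to go further in two ways: to check weak pullbacks one variable at a time, and to extend the monad structure whenever the functor has a normal extension. Theorems~\ref{thm:separate} and~\ref{thm:monad} show that neither is possible, even if the Barr construction is replaced by an arbitrary normal extension.

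\subsection*{Plan of the paper}
\begin{itemize}
\item Section~\ref{sec:background} fixes the definitions, and Section~\ref{sec:slices} describes the lax extensions of an arbitrary parametrized functor.
\item Section~\ref{sec:barr} gives exact conditions for the four Barr operators and for strict extensions, followed by the two counterexamples.
\item Section~\ref{sec:behavior} characterizes full abstraction.
\item Section~\ref{sec:cases} applies the results to Mealy machines and to composable continuations. The remaining proofs are in the appendices.
\end{itemize}

\section{Background on parametrized lax extensions}\label{sec:background}

\subsection{Relations and lax extensions}

We assume the axiom of choice and mostly keep the notation of~\cite{DG}. Relations $R:X\rto Y$ are ordered by inclusion and composed sequentially as $R;R'$. The transpose of $R$ is $R^t$, and its graph $\gr R$ has projections $\pi_1^R,\pi_2^R$. A function $f$ gives a relation $f_*$ and its transpose $f^*$. Relations of the form $h_*;k^*$ are \emph{difunctional}. They are exactly the relations with $R;R^t;R\le R$.

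Bold letters denote pairs, such as $\bX=(C,X)$, $\bR=(N,R)$ and $\bg=(g,h)$. All operations on pairs are componentwise. Throughout, $T$ is a functor $\Set^\op\times\Set^2\to\Set$. Its \emph{slice} at $A$ is $T_A=T(A,-):\Set^2\to\Set$. For $f:A\to B$ and $s\in T_B\bX$, we write $s\cdot f=T(f,\id)(s)\in T_A\bX$. The map $s\mapsto s\cdot f$ is natural in $\bX$.

\begin{definition}[\cite{DG}]
A \emph{parametrized lax extension} $L$ of $T$ assigns to $M:A\rto B$ and $\bR:\bX\rto\bY$ a relation $L(M,\bR):T(A,\bX)\rto T(B,\bY)$ such that:
\begin{itemize}
\item[(L1)] $L$ is antitone in $M$ and monotone in $\bR$;
\item[(L2)] $L(M,\bR);L(M',\bR')\le L(M;M',\bR;\bR')$;
\item[(L3)] $T(f,\bg)_*\le L(f^*,\bg_*)$ and $T(f,\bg)^*\le L(f_*,\bg^*)$.
\end{itemize}
It is \emph{normal} if $L(\id_A,\id_\bX)=\id$ for all $A,\bX$, and \emph{symmetric} if it commutes with transposition. Lax extensions of functors $\Set^n\to\Set$ are defined by omitting the first argument.
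\end{definition}

We use the following identity repeatedly, also for functors $\Set^n\to\Set$.

\begin{lemma}[{\cite[Lemma 28]{DG}}]\label{lem:restrict}
Every parametrized lax extension satisfies
\[
L(e^*;M;f_*,\ \bg_*;\bR;\bh^*)=T(e,\bg)_*;L(M,\bR);T(f,\bh)^*
\]
for all functions and relations for which the composites are defined.
\end{lemma}

\subsection{The Barr operators}

The \emph{Barr operator} of $F:\Set^n\to\Set$ is $\Barr F(\bR)=(F\pi_1)^*;(F\pi_2)_*$. A span $(\bp,\bq)$ with $\bp^*;\bq_*=\bR$ maps to $\gr\bR$ by a split epimorphism, so
\begin{equation}\label{eq:span}
\Barr F(\bp^*;\bq_*)=(F\bp)^*;(F\bq)_* .
\end{equation}
The operator $\Barr F$ satisfies (L1) and (L3) and preserves identities. By (L2) and (L3), it is contained in every lax extension of $F$.

We describe the four operators of~\cite{DG} on elements. A \emph{witness} for $(s,t)\in T(A,\bX)\times T(B,\bY)$ over $(M,\bR)$ is an element $w\in T(\gr M,\gr\bR)$ with
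\[
T(\id,\pi_1^\bR)(w)=s\cdot\pi_1^M,\qquad T(\id,\pi_2^\bR)(w)=t\cdot\pi_2^M .
\]
It \emph{lifts on the left} if $w=w_1\cdot\pi_1^M$ for some $w_1\in T(A,\gr\bR)$ with $T(\id,\pi_1^\bR)(w_1)=s$. It \emph{lifts on the right} if $w=w_2\cdot\pi_2^M$ for some $w_2\in T(B,\gr\bR)$ with $T(\id,\pi_2^\bR)(w_2)=t$.

The relation $\cL_4(M,\bR)$ consists of the pairs that have a witness. For $\cL_3$ the witness must lift on the left, for $\cL_2$ on the right, and for $\cL_1$ on both sides. Thus $\cL_1\le\cL_2\le\cL_4$ and $\cL_1\le\cL_3\le\cL_4$.

\section{Parametrized lax extensions and their slices}\label{sec:slices}

\subsection{Eliminating the contravariant variable}

\begin{definition}
A \emph{coherent family} for $T$ consists of a lax extension $K_A$ of each slice $T_A$ such that $(s,t)\in K_B(\bR)$ implies $(s\cdot f,t\cdot f)\in K_A(\bR)$ for every $f:A\to B$.
\end{definition}

\begin{theorem}\label{thm:structure}
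For every $T$, the assignment $K_A=L(\id_A,-)$ is an order isomorphism from parametrized lax extensions to coherent families. Its inverse is given by
\begin{equation}\label{eq:glue}
(s,t)\in L(M,\bR)\iff (s\cdot\pi_1^M,\ t\cdot\pi_2^M)\in K_{\gr M}(\bR).
\end{equation}
In particular, $L$ is normal if and only if every $K_A$ is normal.
\end{theorem}

\subsection{Least and normal extensions}

As for endofunctors~\cite{Schoen,Identity}, every $F:\Set^n\to\Set$ has a least lax extension:
\[
\Lambda_F(\bR)=\bigcup\{\Barr F(\bR_1);\dots;\Barr F(\bR_k)\mid k\ge1,\ \bR_1;\dots;\bR_k\le\bR\}.
\]
Natural transformations preserve the relations $\Barr F(\bR)$, and hence the relations $\Lambda_F(\bR)$. The family $(\Lambda_{T_A})_A$ is therefore coherent. By Theorem~\ref{thm:structure}, it defines the least parametrized lax extension $\Lambda$ of $T$.

\begin{theorem}\label{thm:normal}
For every $T$, the following are equivalent:
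\begin{enumerate}
\item $T$ has a normal parametrized lax extension;
\item $\Lambda$ is normal;
\item for every $A$, the slice $T_A$ sends pairs of injections to injections, and the endofunctor $X\mapsto T(A,X,X)$ has a normal lax extension.
\end{enumerate}
\end{theorem}

An endofunctor of $\Set$ that preserves \emph{inverse images}, that is, pullbacks along monomorphisms, has a normal lax extension~\cite{Identity}. A slice that preserves inverse images also preserves monomorphisms, and its diagonal preserves inverse images. This gives:

\begin{corollary}\label{cor:taut}
If all slices of $T$ preserve inverse images, then $T$ has a normal parametrized lax extension.
\end{corollary}

\section{The parametrized Barr theorem}\label{sec:barr}

\subsection{Extending mixed variance functors}

The operator $\cL_4$ is formula~\eqref{eq:glue} applied to the Barr operators of the slices. This leads to the parametrized form of the classical theorem.

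\begin{theorem}\label{thm:barr}
For every $T$, the following are equivalent:
\begin{enumerate}
\item $\cL_4$ is a parametrized lax extension;
\item every slice $T_A:\Set^2\to\Set$ preserves weak pullbacks;
\item $T$ has a normal parametrized lax extension $L$ such that $L(\id_A,\bR;\bR')=L(\id_A,\bR);L(\id_A,\bR')$ for all $A,\bR,\bR'$.
\end{enumerate}
In this case $\cL_4=\Lambda$, and it is the only extension as in~(3).
\end{theorem}

In~\cite[Proposition 13]{DG}, the implication (2)$\Rightarrow$(1) is proved assuming the \emph{weak interchange property}. This requires
\[
T(\id,\bp)^*;T(f,\id)_*;T(f,\id)^*;T(\id,\bq)_*=T(f,\id)_*;T(\id,\bp)^*;T(\id,\bq)_*;T(f,\id)^*
\]
for every span $(\bp,\bq)$ and every split epimorphism $f$.

\begin{proposition}\label{prop:weak}
Every $T$ has the weak interchange property.
\end{proposition}

The \emph{strong interchange property} of~\cite{DG} requires that, for every $f$, all naturality squares of $s\mapsto s\cdot f$ are weak pullbacks. It is a real restriction, and it is exactly what the other three operators need. The ``if'' direction below is~\cite[Proposition 12]{DG}.

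\begin{theorem}\label{thm:others}
Let $i\in\{1,2,3\}$. Then $\cL_i$ is a parametrized lax extension if and only if the slices of $T$ preserve weak pullbacks and $T$ has the strong interchange property.
\end{theorem}

A \emph{monotone strict extension}~\cite{DG} is a functor $L:\Rel^3\to\Rel$ that agrees with $T$ on objects and satisfies (L1) and $L(f^*,\bg_*)=T(f,\bg)_*$. Such an extension exists only when the contravariant parameter plays no role.

\begin{theorem}\label{thm:strict}
The functor $T$ has a monotone strict extension if and only if its slices preserve weak pullbacks and every map $T(f,\id)$ is a bijection.
\end{theorem}

\subsection{Extending one variable at a time}

Theorem~\ref{thm:barr} concerns weak pullbacks in both covariant variables jointly. Suppose only that each one-variable functor $T(A,C,-)$ and $T(A,-,X)$ preserves them. Each of these has a strict Barr extension, and one might expect that together they generate a normal extension of $T$. They need not.

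\begin{theorem}\label{thm:separate}
There is a functor $F:\Set^2\to\Set$ such that:
\begin{enumerate}
\item the endofunctors $F(C,-)$ and $F(-,X)$ preserve weak pullbacks for all $C,X$;
\item every lax extension $K$ of $F$ has $K(\id_2,\id_2)\ne\id$, where $2=\{0,1\}$;
\item $|F(C,1)|\ge|C|$ for all $C$.
\end{enumerate}
\end{theorem}

Taking $T(A,C,X)=F(C,X)$ shows that neither Theorem~\ref{thm:barr}(2) nor Theorem~\ref{thm:normal}(3) can be tested one variable at a time. In the construction, identifying two elements of $C$ can erase the dependence on an element of $X$, and conversely. Either effect alone is compatible with weak pullbacks. Applying one after the other forces two distinct elements to be related.

\subsection{Extending the monad structure}

A \emph{strong parametrized monad}~\cite{Atkey} equips $T$ with maps
\begin{gather*}
\eta:X\to T(A,A,X),\qquad \mu:T(A,B,T(B,C,X))\to T(A,C,X),\\
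\str:X\times T(A,B,Y)\to T(A,B,X\times Y),
\end{gather*}
subject to the monad and strength laws. Here $\eta$ is dinatural in $A$, $\mu$ is dinatural in $B$, and all three maps are natural in their other variables. A parametrized lax extension $L$ of $T$ \emph{extends the monad}~\cite{DG} if:
\begin{itemize}
\item[(M1)] $(x,y)\in R$ implies $(\eta x,\eta y)\in L(M,M,R)$;
\item[(M2)] $(s,t)\in L(M,N,L(N,O,R))$ implies $(\mu s,\mu t)\in L(M,O,R)$;
\item[(M3)] $(x,y)\in R$ and $(s,t)\in L(M,N,R')$ imply $(\str(x,s),\str(y,t))\in L(M,N,R\times R')$.
\end{itemize}
The next statement is proved in~\cite[Proposition 16]{DG} under the assumption that $\cL_4$ is a lax extension.

\begin{proposition}\label{prop:monad}
For every strong parametrized monad, $\cL_4$ satisfies (M1)--(M3).
\end{proposition}

By Theorem~\ref{thm:barr}, $\cL_4$ is thus a lax extension of the monad if and only if the slices preserve weak pullbacks. In contrast, Theorem~\ref{thm:normal} and Corollary~\ref{cor:taut} do not carry over to monads.

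Let $S$ be the free algebra monad of the theory with a $4$-ary operation $g$, binary operations $p,q$, and the equations
\begin{align}
g(u_1,u_2,v_1,v_2)&=g(u_2,u_1,v_2,v_1),\tag{E1}\\
p(x,x)&=q(x,x),\tag{E2}\\
q(g(u,v),g(u',v'))&=q(g(u,v''),g(u'',v')).\tag{E3}
\end{align}
In (E3), each of $u,u',u'',v,v',v''$ stands for a pair of variables.

\begin{theorem}\label{thm:monad}
The functor $S$ preserves inverse images, but the monad $S$ has no normal lax extension. Consequently, the strong parametrized monad $T(A,C,X)=S(C\times X)^A$ has a normal parametrized lax extension as a functor, and none that satisfies (M2).
\end{theorem}

\section{Parametrized behavioral equivalence}\label{sec:behavior}

\subsection{Bisimilarity and behavioral equivalence}

Two states $x,y$ of coalgebras for an endofunctor are \emph{behaviorally equivalent} if $f(x)=g(y)$ for some coalgebra morphisms $f,g$ into a common coalgebra. A coalgebra is \emph{simple} if every morphism out of it is injective. Coproducts and coequalizers of coalgebras are computed in $\Set$. Every coalgebra has a simple quotient, namely the quotient by its largest congruence~\cite{AM,Rutten}.

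Fix a parametrized lax extension $L$, coalgebras $\alpha:X\to T(A,C,X)$ and $\beta:Y\to T(B,D,Y)$, and relations $M:A\rto B$ and $N:C\rto D$. Then \emph{$L$-bisimilarity w.r.t.\ $(M,N)$} is the largest $R$ with $R\le\alpha_*;L(M,N,R);\beta^*$.

Suppose that $N=h_*;k^*$ for a given cospan $h:C\to W$, $k:D\to W$. We obtain two coalgebras for the endofunctor $T(\gr M,W,-)$:
\[
\alpha'=T(\pi_1^M,h,\id)\circ\alpha,\qquad \beta'=T(\pi_2^M,k,\id)\circ\beta .
\]
States $x\in X$ and $y\in Y$ are \emph{$(M,N)$-behaviorally equivalent} if they are behaviorally equivalent as states of $\alpha'$ and $\beta'$. For $\alpha=\beta$, this is the notion of~\cite{DG}.

We call $L$ \emph{fully abstract} if the two relations coincide for all such data. It is \emph{fully abstract on non-empty parameters} if they coincide whenever $M$ and $N$ are non-empty.

\subsection{Full abstraction and normality}

For $\alpha=\beta$, \cite[Theorem 29]{DG} states that normal extensions are fully abstract. The soundness argument given there takes $L$ symmetric, $M\le\id$, and $N$ an equivalence relation. The following characterization needs none of these restrictions.

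\begin{theorem}\label{thm:fa}
A parametrized lax extension $L$ is fully abstract if and only if $L(\id_A,\id_C,\id_Z)=\id$ for all $A,C$ and every non-empty set $Z$ carrying a simple $T(A,C,-)$-coalgebra. The same holds for full abstraction on non-empty parameters, with $A,C$ ranging over non-empty sets.
\end{theorem}

For endofunctors, the idea that soundness forces normality when there are enough behaviors is due to Goncharov et al.~\cite{Relators}. In the parametrized case, these behaviors can be produced by enlarging the parameters. Say that $T$ \emph{observes its parameters} if $T(f,g,\id_1)$ fails to be bijective for some functions $f,g$ between non-empty sets.

\begin{theorem}\label{thm:fa-normal}
Suppose that $T$ observes its parameters. A parametrized lax extension $L$ of $T$ is fully abstract on non-empty parameters if and only if $L(\id_A,\id_C,\id_X)=\id$ for all non-empty $A,C,X$.
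\end{theorem}

The hypothesis cannot be omitted. For $T(A,C,X)=X$ all states are behaviorally equivalent, so the extension that relates everything is fully abstract. Combining Theorems~\ref{thm:separate} and~\ref{thm:fa-normal}, we obtain:

\begin{corollary}
There is a parametrized functor that preserves weak pullbacks in each covariant variable separately and has no fully abstract parametrized lax extension.
\end{corollary}

Finally, the restriction to difunctional $N$ is sharp. For any other $N$, no single notion of behavioral equivalence can match all normal extensions. The proof applies the twisted lifting of~\cite{Relators} to the parameter.

\begin{proposition}\label{prop:difunctional}
The functor $T(A,C,X)=C\times C$ has two normal symmetric parametrized lax extensions with the following property. For every $M$ and every $N$ that is not difunctional, their bisimilarities w.r.t.\ $(M,N)$ differ on a pair of one-state coalgebras.
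\end{proposition}

\section{Case studies}\label{sec:cases}

\subsection{Mealy machines and state}

The functor $T(A,C,X)=(C\times X)^A$ describes Mealy machines and underlies the parametrized state monad. For a fixed alphabet, exponential functors can have several normal lax extensions~\cite{Relators}. This freedom disappears when the alphabet varies.

\begin{proposition}
The only fully abstract parametrized lax extension of $(C\times X)^A$ is
\[
\cL_4(M,N,R)=\{(\varphi,\psi)\mid(\varphi(a),\psi(b))\in N\times R\text{ for all }(a,b)\in M\}.
\]
\end{proposition}

\begin{proof}
Theorems~\ref{thm:barr} and~\ref{thm:fa} show that $\cL_4$ is fully abstract. Let $L$ be fully abstract, with coherent family $(K_A)$. Theorem~\ref{thm:fa-normal} gives $K_1(\id_2,\id_2)=\id$. Every relation $1\rto1$ has the form $i_*;j^*$ with $i,j:1\to2$, so Lemma~\ref{lem:restrict} determines $K_1$ on pairs of such relations. Restricting along points of $C\times X$, the same lemma then determines $K_1$ everywhere. Hence $K_1(N,R)=N\times R$. Coherence along the maps $1\to A$ gives $K_A\le\Barr{T_A}$, and the reverse inclusion always holds. So $L=\cL_4$ by Theorem~\ref{thm:structure}.
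\end{proof}

\subsection{Composable continuations}

The functor $T(A,C,X)=C^{(A^X)}$ of the composable continuation monad observes its parameters. Moreover $T(2,2,-)$ is the neighborhood functor, which has no normal lax extension~\cite{MV}.

The failure already occurs on non-empty sets. Put $e(x)=\lambda U.\,U(x)$ and $m(x,y,z)=e(x)+e(y)+e(z)$ modulo $2$. Adjoin a least element $\bot$ to the discrete poset $X$. For $x,z\in X$, the Barr operator applied to this order relates $e(x)=m(x,\bot,\bot)$ to $m(x,x,z)=e(z)$. By Lemma~\ref{lem:restrict}, every $L(\id_2,\id_2,\id_X)$ relates $e(x)$ to $e(z)$. Theorem~\ref{thm:fa-normal} therefore shows that no parametrized lax extension of $T$ is fully abstract.

\paragraph*{Conclusion and future work}

We have determined when each parametrized Barr operator is a lax extension, when strict extensions exist, and which extensions are fully abstract. The contravariant parameter never obstructs a normal extension, whereas the interaction of the two covariant variables can, and so can the multiplication of a monad.

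We have not found an intrinsic criterion for a monad to have a normal lax extension. Theorem~\ref{thm:monad} shows that it must require more than the corresponding criterion for the functor. Quantale-valued relations also remain to be treated, since formula~\eqref{eq:glue} relies on $M$ being determined by its graph.

\begin{thebibliography}{99}
\bibitem{AM} P.~Aczel and N.~Mendler. A final coalgebra theorem. In \emph{Category Theory and Computer Science}, LNCS 389, 1989.
\bibitem{Atkey} R.~Atkey. Parameterised notions of computation. \emph{J. Funct. Program.} 19, 2009.
\bibitem{Barr} M.~Barr. Relational algebras. In \emph{Reports of the Midwest Category Seminar IV}, LNM 137, 39--55, 1970.
\bibitem{CKW} A.~Carboni, G.~M.~Kelly and R.~J.~Wood. A 2-categorical approach to change of base and geometric morphisms~I. \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 32, 47--95, 1991.
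\bibitem{DG} U.~Dal Lago and Z.~Galal. Coinductive reasoning for parametrized functors and monads. In \emph{CONCUR 2026}, LIPIcs 391. arXiv:2609.35691.
\bibitem{Identity} S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder and P.~Wild. Identity-preserving lax extensions and where to find them. In \emph{STACS 2025}, LIPIcs 327. arXiv:2410.14440.
\bibitem{Relators} S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder and P.~Wild. Relators and notions of simulation revisited. In \emph{LICS 2025}. arXiv:2502.01790.
\bibitem{MV} J.~Marti and Y.~Venema. Lax extensions of coalgebra functors and their logic. \emph{J. Comput. System Sci.} 81, 2015.
\bibitem{Rutten} J.~Rutten. Universal coalgebra: a theory of systems. \emph{Theoret. Comput. Sci.} 249, 2000.
\bibitem{Schoen} E.~Schoen. Lax liftings and lax distributive laws. In \emph{ACT 2022}. arXiv:2307.16552.
\bibitem{Trnkova} V.~Trnkov\'a. Relational automata in a category and their languages. In \emph{FCT 1977}, LNCS 56.
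\bibitem{Urbat} H.~Urbat, S.~Tsampas, S.~Goncharov, S.~Milius and L.~Schr\"oder. Weak similarity in higher-order mathematical operational semantics. In \emph{LICS 2023}. arXiv:2302.08200.
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:slices}}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $L$ be a parametrized lax extension. Each $K_A=L(\id_A,-)$ is a lax extension of $T_A$. For $f:A\to B$ we have $\id_A\le f_*;f^*$, so
\[
T(f,\id)^*;K_B(\bR);T(f,\id)_*\le L(f_*,\id);L(\id_B,\bR);L(f^*,\id)\le L(f_*;f^*,\bR)\le K_A(\bR).
\]
This is coherence. Lemma~\ref{lem:restrict}, applied to $M=(\pi_1^M)^*;\id;(\pi_2^M)_*$, gives~\eqref{eq:glue}.

Conversely, let $(K_A)$ be coherent and define $L$ by~\eqref{eq:glue}. Call $(p:E\to A,\ q:E\to B)$ a \emph{span in $M$} if $(p(e),q(e))\in M$ for all $e\in E$. Every such span factors through $\gr M$. By coherence,
\begin{equation}\label{eq:allspans}
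(s,t)\in L(M,\bR)\iff(s\cdot p,\ t\cdot q)\in K_E(\bR)\text{ for all spans }(p,q)\text{ in }M.
\end{equation}
Axiom (L1) follows at once.

For (L2), let $(s,t)\in L(M,\bR)$ and $(t,u)\in L(M',\bR')$, and let $(p,r)$ be a span in $M;M'$ with apex $E$. Choose $q$ such that $(p,q)$ is a span in $M$ and $(q,r)$ is a span in $M'$. Then $(s\cdot p,t\cdot q)\in K_E(\bR)$ and $(t\cdot q,u\cdot r)\in K_E(\bR')$. Hence $(s\cdot p,u\cdot r)\in K_E(\bR;\bR')$, as~\eqref{eq:allspans} requires.

For (L3), a span in $f^*$ has the form $(fq,q)$. If $t=T(f,\bg)(s)$, then $t\cdot q=T_E\bg(s\cdot fq)$, so $(s\cdot fq,t\cdot q)\in K_E(\bg_*)$. The other half of (L3) is symmetric.

Finally, \eqref{eq:allspans} and coherence give $L(\id_A,-)=K_A$. The two constructions are thus mutually inverse, and both are monotone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Items (1) and (2) are equivalent because $\id\le\Lambda(\id,\id)\le L(\id,\id)$ for every $L$.

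Assume (1), and let $(K_A)$ be a normal coherent family. Then $R\mapsto K_A(R,R)$ is a normal lax extension of $X\mapsto T(A,X,X)$. If $\bg$ is a pair of injections, then $\bg_*;\bg^*=\id$. Lemma~\ref{lem:restrict} gives $(T_A\bg)_*;(T_A\bg)^*=\id$, so $T_A\bg$ is injective.

Assume (3), and let $J$ be a normal lax extension of $X\mapsto T(A,X,X)$. The coproduct injections induce an injective natural transformation $\iota:T_A(C,X)\to T_A(C+X,C+X)$. We pull $J$ back along it, as in~\cite{Schoen}:
\[
K(N,R)=\iota_*;J(N+R);\iota^*.
\]
The sum of relations is monotone and preserves composites, graphs of functions and transposes. Hence $K$ is a lax extension of $T_A$. It is normal because $J$ is normal and $\iota$ is injective. So each $\Lambda_{T_A}$ is normal, and therefore $\Lambda$ is.
\end{proof}

\section{Proofs for Section~\ref{sec:barr}}

\subsection{Extending mixed variance functors}

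\begin{proof}[Proof of Theorem~\ref{thm:barr}]
Within a slice $F=T_A$ we follow the classical argument.

(2)$\Rightarrow$(3). Let $\bR:\bX\rto\bY$ and $\bR'$ be composable, and let $\mathbf P$ be the pullback of $\gr\bR\to\bY\leftarrow\gr{\bR'}$. By~\eqref{eq:span}, $\Barr F(\bR;\bR')$ consists of the outer projections of elements of $F\mathbf P$. The relation $\Barr F(\bR);\Barr F(\bR')$ consists of the outer projections of pairs in $F\gr\bR\times F\gr{\bR'}$ that agree in $F\bY$. These sets coincide by (2). So each $\Barr{T_A}$ is a normal lax extension that preserves composition. The family is coherent by naturality of $s\mapsto s\cdot f$. Theorem~\ref{thm:structure} shows that $\cL_4$ is as in (3).

(3)$\Rightarrow$(1). Put $K_A=L(\id_A,-)$. Normality and Lemma~\ref{lem:restrict} give $K_A(\bg_*)=(F\bg)_*$ and $K_A(\bg^*)=(F\bg)^*$. Thus $K_A(\bR)=K_A(\pi_1^*);K_A((\pi_2)_*)=\Barr F(\bR)$. By~\eqref{eq:glue}, $L=\cL_4$. This also proves uniqueness.

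(1)$\Rightarrow$(2). The operator $\Barr F=\cL_4(\id_A,-)$ is a lax extension. Let $\bg\bp=\bh\bq$ be a weak pullback square, so that $\bg_*;\bh^*=\bp^*;\bq_*$. Then
\[
(F\bg)_*;(F\bh)^*\le\Barr F(\bg_*;\bh^*)=\Barr F(\bp^*;\bq_*)=(F\bp)^*;(F\bq)_* ,
\]
so the image square is a weak pullback. In this case $\Barr{T_A}=\Lambda_{T_A}$, whence $\cL_4=\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Let $f:A\to B$ have a section $\sigma$, so that $T(f,\id)$ is injective. The left side consists of the pairs $(T_B\bp(w),T_B\bq(w))$. The right side consists of the pairs $(s,t)$ with $s\cdot f=T_A\bp(w')$ and $t\cdot f=T_A\bq(w')$ for some $w'$. One inclusion follows by taking $w'=w\cdot f$, and the other by taking $w=w'\cdot\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:others}]
Under strong interchange every witness lifts on both sides, so $\cL_i=\cL_4$. The ``if'' direction follows from Theorem~\ref{thm:barr}.

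Conversely, suppose that $\cL_i$ is a lax extension. Every lax extension contains $\cL_4$ by~\eqref{eq:glue}. So $\cL_i=\cL_4$, and the slices preserve weak pullbacks. We claim that $\cL_2=\cL_4$. For $i=1$, this follows from $\cL_1\le\cL_2\le\cL_4$. For $i=3$, it follows from $\cL_2(M,\bR)=\cL_3(M^t,\bR^t)^t$ and the symmetry of $\cL_4$.

Now take $f:A\to B$ and $\bg:\bX\to\bY$. A pair $(s,t)$ lies in $\cL_4(f_*,\bg_*)$ exactly when $T_A\bg(s)=t\cdot f$. It lies in $\cL_2(f_*,\bg_*)$ exactly when some $w\in T_B\bX$ has $w\cdot f=s$ and $T_B\bg(w)=t$. The equality of these two relations is strong interchange.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Suppose that all $T(f,\id)$ are bijective. Identify each $T_A$ with $T_1$ along $A\to1$. Then $\cL_4(M,\bR)=\Barr{T_1}(\bR)$, which is a monotone strict extension when $T_1$ preserves weak pullbacks.

Conversely, let $L$ be a monotone strict extension. By functoriality and (L1),
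\[
\id\le L(f^*,\bg_*);L(f_*,\bg^*),\qquad L(f_*,\bg^*);L(f^*,\bg_*)\le\id .
\]
Adjoints in $\Rel$ are unique, so $L(f_*,\bg^*)=T(f,\bg)^*$. Thus $L$ is as in Theorem~\ref{thm:barr}(3), and the slices preserve weak pullbacks.

Fix $\bX$ and put $G=T(-,\bX)$. The functor $L(-,\id_\bX)$ sends $f^*$ to $(Gf)_*$ and $f_*$ to $(Gf)^*$. Write $!_A:A\to1$ and $z_A:\emptyset\to A$ for the unique maps. From $(!_A)_*;z_1^*=z_A^*$ we obtain
\[
(G!_A)^*;(Gz_1)_*=(Gz_A)_* .
\]
The right side is total, so $G!_A$ is surjective for every $A$. If $A\neq\emptyset$, then $!_A$ has a section, so $G!_A$ is bijective.

Let $i_0,i_1:1\to2$ be the two points. The relations $(i_0)_*;i_1^*$ and $z_1^*;(z_1)_*$ are both empty, so
\[
(Gi_0)^*;(Gi_1)_*=(Gz_1)_*;(Gz_1)^*.
\]
Both $Gi_0$ and $Gi_1$ are inverse to $G!_2$, so the left side is the identity. Hence $Gz_1=G!_\emptyset$ is injective as well. All $G!_A$ are therefore bijective, and so are all $Gf$.
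\end{proof}

\subsection{Extending one variable at a time}

A \emph{bipointed set} is a set $X$ with a pair $x=(x_1,x_2)\in X^2$, where $x_1=x_2$ is allowed. Maps preserve both points. Pullbacks of bipointed sets are computed in $\Set$, and every injective map has a retraction.

A \emph{token system} is a functor $H$ from bipointed sets to $\Set$ of the following form. The set $HX$ consists of the finite subsets of some set of \emph{tokens over $X$}. Each $Hh$ preserves finite unions, including the empty one. Each $a\in HX$ has a finite \emph{support} $\supp a\subseteq X$, such that:
\begin{itemize}
\item[(S1)] $\supp\emptyset=\{x_1,x_2\}$ and $\supp(a\cup b)=\supp a\cup\supp b$;
\item[(S2)] $\supp(Hh(a))=h[\supp a]$;
\item[(S3)] $a$ lies in the image of $H(\supp a)\to HX$.
\end{itemize}
It suffices to define $Hh$ and $\supp$ on singletons, with supports containing $x_1,x_2$, and to check functoriality, (S2) and (S3) there.

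\begin{lemma}\label{lem:tokens}
There is a token system $H$ that sends pullbacks to weak pullbacks and has elements $\theta\in HX$ and $\omega(y_1,y_2)\in HX$, for all $X$ and $y_1,y_2\in X$, such that:
\begin{enumerate}
\item $Hh(\theta)=\theta$ and $Hh(\omega(y_1,y_2))=\omega(hy_1,hy_2)$;
\item $\theta\ne\emptyset$ if $x_1\ne x_2$;
\item $\omega(x_1,x_2)=\emptyset$, and $\theta\subseteq\omega(z,z)$ for all $z\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build a token system $H_0$ with properties (1)--(3). We then add weak pullback witnesses freely, as in the small object argument.

\emph{The initial system.} The tokens over $X$ are a symbol $\star$, present only if $x_1\ne x_2$, and the pairs $y\in X^2$ with $y\ne x$. Their supports are $\{x_1,x_2\}$ and $\{x_1,x_2,y_1,y_2\}$ respectively. Put $\theta=\{\star\}$ if $x_1\neq x_2$, and $\theta=\emptyset$ otherwise. Put $\langle y\rangle=\{y\}$ if $y\ne x$, and $\langle x\rangle=\emptyset$. Define
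\[
\omega(y)=\begin{cases}\langle y\rangle\cup\theta&\text{if }y_1=y_2,\\ \langle y\rangle&\text{otherwise,}\end{cases}
\qquad
H_0h\{\star\}=\theta,\qquad
H_0h\{y\}=\begin{cases}\langle hy\rangle&\text{if }y_1=y_2,\\ \omega(hy)&\text{otherwise.}\end{cases}
\]
Properties (2) and (3) are immediate. Maps preserve the equalities $x_1=x_2$ and $y=x$. Hence $H_0h(\theta)=\theta$ always, and $H_0h\langle y\rangle=\langle hy\rangle$ whenever $y_1=y_2$. The equation $H_0h(\omega(y))=\omega(hy)$ follows from these when $y_1=y_2$. It holds by (3) when $y=x$, and by definition in the remaining case.

Every singleton has one of the forms $\theta$, $\langle(z,z)\rangle$ or $\omega(y)$, so these three equations also prove functoriality. Conditions (S2) and (S3) are clear from the formulas.

\emph{Adding witnesses.} Let $H_n$ be a token system. A \emph{problem} $\delta$ consists of surjections $f:X\to Z$ and $g:Y\to Z$ between finite bipointed subsets of $\mathbb N$, and elements $a\in H_nX$, $b\in H_nY$, with
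\[
\supp a=X,\qquad\supp b=Y,\qquad H_nf(a)=H_ng(b).
\]
Let $P_\delta$ be the pullback of $f$ and $g$. Its projections $p,q$ are surjective. The tokens of $H_{n+1}$ over $W$ are those of $H_n$, together with a new token $(\delta,h)$ for each problem $\delta$ and each map $h:P_\delta\to W$ that factors through neither $p$ nor $q$. For an arbitrary $h:P_\delta\to W$, put
\[
[\delta,h]=\begin{cases}H_nh_1(a)&\text{if }h=h_1p,\\ H_nh_2(b)&\text{if }h=h_2q,\\ \{(\delta,h)\}&\text{otherwise.}\end{cases}
\]
If $h_1p=h_2q$, then surjectivity of $f$ and $g$ gives $k:Z\to W$ with $h_1=kf$ and $h_2=kg$. The first two cases therefore agree where they overlap.

Keep the action and supports of old tokens. On new tokens, define $H_{n+1}k\{(\delta,h)\}=[\delta,kh]$ and $\supp\{(\delta,h)\}=h[P_\delta]$. In each of the three cases above,
\[
H_{n+1}k\,[\delta,h]=[\delta,kh],\qquad\supp[\delta,h]=h[P_\delta].
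\]
These equations give functoriality and (S2). Corestricting $h$ to its image gives (S3). So $H_{n+1}$ is a token system containing $H_n$ as a subfunctor. The element $[\delta,\id]\in H_{n+1}P_\delta$ projects to $a$ and to $b$.

\emph{The union.} The functor $H=\bigcup_nH_n$ is a token system satisfying (1)--(3). Let $f:X\to Z$ and $g:Y\to Z$ be arbitrary, and suppose that $Hf(a)=Hg(b)$. By (S3) and (S2), the elements $a,b$ come from elements $a_0\in H(\supp a)$ and $b_0\in H(\supp b)$ of full support. By (S2), $f$ and $g$ map these supports onto the same finite set $Z_0$. The inclusion $Z_0\to Z$ has a retraction, so $a_0$ and $b_0$ have the same image in $HZ_0$.

Up to isomorphism, these data form a problem for some $H_n$. Its solution lies over $\supp a\times_{Z_0}\supp b$. The image of that solution in $H(X\times_ZY)$ projects to $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separate}]
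Take $H$ from Lemma~\ref{lem:tokens}. Let $F(C,X)$ consist of the triples $(c_0,x,\varphi)$, where $c_0\in C$, $x\in X^2$, and $\varphi:C\to H(X,x)$ is empty at $c_0$ and at all but finitely many points. For $g:C\to D$ and $h:X\to Y$, put $F(g,h)(c_0,x,\varphi)=(gc_0,hx,\psi)$, where
\[
\psi(gc_0)=\emptyset,\qquad\psi(d)=\bigcup_{g(c)=d}Hh(\varphi(c))\quad\text{for }d\ne gc_0 .
\]
This is functorial, because $Hh$ preserves unions and an element sent to the base point stays there under later maps. Item (3) is clear.

\emph{Weak pullbacks.} It suffices to treat pullback squares. For $F(C,-)$, two elements with the same image have the same $c_0$, and their pairs $x$ combine to make the pullback bipointed. Choose a witness for $H$ at each $c\in C$, taking $\emptyset$ when both entries are empty. This gives the required element.

For $F(-,X)$, let $f:C\to E$ and $g:D\to E$ send $(c_0,x,\varphi)$ and $(d_0,x,\psi)$ to the same element. Put $e_0=fc_0=gd_0$. We build an element over $C\times_ED$ with base point $(c_0,d_0)$. For each $c$ and each token $\kappa\in\varphi(c)$:
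\begin{itemize}
\item if $fc=e_0$, place $\kappa$ at $(c,d_0)$;
\item otherwise, choose $d$ with $gd=fc$ and $\kappa\in\psi(d)$, which exists because the images agree, and place $\kappa$ at $(c,d)$.
\end{itemize}
Treat the tokens of $\psi$ symmetrically. Finitely many tokens are placed, and none at $(c_0,d_0)$. A token placed at $(c,d)$ belongs to $\varphi(c)$ unless $c=c_0$, and to $\psi(d)$ unless $d=d_0$. The two projections are therefore exactly the given elements. This proves (1).

\emph{Failure of normality.} Consider the partial orders
\[
N=\id\cup\{(0,\top),(1,\top)\}\text{ on }2\cup\{\top\},\qquad R=\id\cup\{(\bot,0),(\bot,1)\}\text{ on }2\cup\{\bot\}.
\]
We fix the base points $c_0=0$ and $x=(0,1)$, use their diagonal copies in $\gr N$ and $\gr R$, and list only the non-empty values of $\varphi$. In $F(2\cup\{\top\},2\cup\{\bot\})$, put
\[
s=[\,1\mapsto\theta\,],\qquad m=[\,\top\mapsto\omega(\bot,\bot)\,],\qquad t=[\ ].
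\]
In $F(\gr N,\gr R)$, put
\begin{align*}
w&=[\,(1,\top)\mapsto\theta,\ \ (0,\top)\mapsto\omega((\bot,\bot),(\bot,\bot))\,],\\
w'&=[\,(\top,\top)\mapsto\omega((\bot,0),(\bot,1))\,].
\end{align*}
The first projection of $w$ is $s$, since the entry at $(0,\top)$ moves to the base point and is erased. The second is $m$, since $\theta\subseteq\omega(\bot,\bot)$. The first projection of $w'$ is $m$. The second is $t$, since $\omega(0,1)=\emptyset$. For any lax extension $K$ of $F$, we obtain
\[
(s,t)\in\Barr F(N,R);\Barr F(N,R)\le K(N;N,\ R;R)=K(N,R).
\]
The elements $s,t$ come from elements of $F(2,2)$, which are distinct because $\theta\ne\emptyset$. Both $N$ and $R$ restrict to $\id_2$. By Lemma~\ref{lem:restrict}, $K(\id_2,\id_2)$ relates these two elements. This proves (2).
\end{proof}

\subsection{Extending the monad structure}

\begin{proof}[Proof of Proposition~\ref{prop:monad}]
For (M1), the element $\eta(x,y)\in T(\gr M,\gr M,\gr R)$ is a witness, by naturality and dinaturality of $\eta$. For (M3), let $w$ witness $(s,t)$. By naturality, $\str((x,y),w)$ is a witness under the identification $\gr R\times\gr{R'}\cong\gr{R\times R'}$.

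For (M2), put $Q=\cL_4(N,O,R)$ and let $w\in T(\gr M,\gr N,\gr Q)$ witness $(s,t)$. Choosing a witness for each pair in $Q$ gives $c:\gr Q\to T(\gr N,\gr O,\gr R)$ with
\[
T(\id,\pi_i^O,\pi_i^R)\circ c=T(\pi_i^N,\id,\id)\circ\pi_i^Q\qquad(i=1,2).
\]
Put $v=\mu(T(\id,\id,c)(w))$. Then
\begin{align*}
T(\id,\pi_1^O,\pi_1^R)(v)&=\mu\bigl(T(\id,\id,\,T(\pi_1^N,\id,\id)\circ\pi_1^Q)(w)\bigr)&&\text{by naturality}\\
&=\mu\bigl(T(\id,\pi_1^N,\pi_1^Q)(w)\bigr)&&\text{by dinaturality}\\
&=\mu(s\cdot\pi_1^M)=(\mu s)\cdot\pi_1^M .
\end{align*}
The second projection is computed in the same way, so $v$ witnesses $(\mu s,\mu t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monad}]
\emph{Inverse images.} Consider the algebra whose elements are finite subsets of $X$ and pairs of such subsets. Write $|a|=a$ for a subset and $|(l,r)|=l\cup r$ for a pair. The operations are
\begin{gather*}
g(a_1,a_2,a_3,a_4)=(|a_1|\cup|a_2|,\ |a_3|\cup|a_4|),\qquad p(a,b)=|a|\cup|b|,\\
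q(a,b)=\begin{cases}l\cup r'&\text{if }a=(l,r)\text{ and }b=(l',r'),\\ |a|\cup|b|&\text{otherwise.}\end{cases}
\end{gather*}
They satisfy (E1)--(E3) and commute with direct images. Evaluating terms at $x\mapsto\{x\}$ and applying $|\cdot|$ therefore defines a finite set $\supp t\subseteq X$ for each $t\in SX$, with $\supp(Sf(t))=f[\supp t]$.

Every term $t$ is equal to a term with variables in $\supp t$. This follows by induction on terms. The only case where the support is not the union of the supports of the arguments is $q(g(u,v),g(u',v'))$. By (E3), this term equals $q(g(u,u),g(v',v'))$, and the induction hypothesis applies to the components of $u$ and $v'$.

Since $S\emptyset=\emptyset$, the functor $S$ preserves injections. Let $f:X\to Y$ and $B\subseteq Y$. If $Sf(t)\in SB$, then $f[\supp t]\subseteq B$, so $t\in S(f^{-1}[B])$. Thus $S$ preserves inverse images.

\emph{Two distinct terms.} In $S2$, put $a=g(0,1,0,1)$ and $b=g(0,1,1,0)$. Consider the four terms $p(a',b')$ with
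\[
a'\in\{g(0,1,0,1),g(1,0,1,0)\},\qquad b'\in\{g(0,1,1,0),g(1,0,0,1)\}.
\]
This set is closed under one-step rewriting by the equations, in either direction. Indeed, (E1) preserves it. Neither (E2) nor (E3) applies, because $a'$ and $b'$ are different terms and $q$ does not occur. Hence $p(a,b)\ne q(a,a)$ in $S2$.

\emph{Failure of normality.} Let $K$ be a lax extension of $S$ such that $\mu$ maps $K(K(R))$ into $K(R)$ for every $R$. Let $N$ be the partial order on $2\cup\{\top\}$ used above, and put $Q=K(N)$. Put
\[
c=g(0,1,\top,\top),\qquad d=g(\top,\top,0,1).
\]
The relation $\Barr S(N)\le Q$ relates both $a$ and $b$ to both $c$ and $d$, by comparing arguments. For the pair $(b,d)$, use $b=g(1,0,0,1)$. So the relations $R_1=\{a,b\}\times\{*\}$ and $R_2=\{*\}\times\{c,d\}$ satisfy $R_1;R_2\le Q$.

Write $p\langle a,b\rangle$ and $q\langle c,d\rangle$ for the elements of $SS(2\cup\{\top\})$ in which $a,b,c,d$ are regarded as variables. By (E2),
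\[
p\langle a,b\rangle\ \ \Barr S(R_1)\ \ p(*,*)=q(*,*)\ \ \Barr S(R_2)\ \ q\langle c,d\rangle .
\]
So $K(Q)$ relates $p\langle a,b\rangle$ to $q\langle c,d\rangle$. Applying $\mu$ gives $(p(a,b),q(c,d))\in Q$. But $q(c,d)=q(a,a)$ by (E3), and $N$ restricts to $\id_2$. Lemma~\ref{lem:restrict} shows that $K(\id_2)$ relates the distinct elements $p(a,b)$ and $q(a,a)$. Thus $K$ is not normal.

\emph{The parametrized monad.} Give $T(A,C,X)=S(C\times X)^A$ the usual state transformer structure. Its unit is $\eta(x)=\lambda a.\,\eta^S(a,x)$, and its multiplication is $\mu(\varphi)=\mu^S\circ S(\mathrm{ev})\circ\varphi$, where $\mathrm{ev}(b,\psi)=\psi(b)$. The slices preserve inverse images, so Corollary~\ref{cor:taut} applies. The monad $T(1,1,-)$ is isomorphic to $S$. If $L$ were normal and satisfied (M2), then $K=L(\id_1,\id_1,-)$ would contradict the previous step.
\end{proof}

\section{Proofs for Section~\ref{sec:behavior}}

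\begin{proof}[Proof of Theorem~\ref{thm:fa}]
Given $\alpha,\beta,M,h,k$, put $G=T(\gr M,W,-)$ and $K=L(\id_{\gr M},\id_W,-)$. Then $K$ is a lax extension of $G$, and Lemma~\ref{lem:restrict} gives
\[
\alpha_*;L(M,N,R);\beta^*=\alpha'_*;K(R);(\beta')^*.
\]
Call $R$ a \emph{bisimulation} if it is contained in this relation.

\emph{Completeness.} Let $f,g$ be morphisms from $\alpha',\beta'$ into a common coalgebra. If $fx=gy$, then $Gf(\alpha'x)=Gg(\beta'y)$. Since $(Gf)_*;(Gg)^*\le K(f_*;g^*)$, the relation $f_*;g^*$ is a bisimulation. This requires no hypothesis on $L$.

\emph{Soundness.} Assume the stated condition, and let $R$ be a non-empty bisimulation. Let $(Z,\zeta)$ be a simple quotient of the coproduct of $\alpha'$ and $\beta'$, with morphisms $f:X\to Z$ and $g:Y\to Z$. Then $K(\id_Z)=\id$. Let $q:Z\to Q$ be the quotient by the equivalence generated by the pairs $(fx,gy)$ for $(x,y)\in R$. Choose a section $i$ of $q$. As $Gi$ is injective,
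\[
K(\id_Q)=K(i_*;i^*)=(Gi)_*;K(\id_Z);(Gi)^*=\id .
\]
We have $R\le(qf)_*;(qg)^*$, so $K(R)\le G(qf)_*;G(qg)^*$ by Lemma~\ref{lem:restrict}. For $(x,y)\in R$, it follows that
\[
Gq(\zeta fx)=G(qf)(\alpha'x)=G(qg)(\beta'y)=Gq(\zeta gy).
\]
Thus $Gq\circ\zeta$ factors through $q$, which makes $q$ a coalgebra morphism. By simplicity $q$ is injective. Hence $fx=gy$ for all $(x,y)\in R$.

\emph{Necessity.} Assume that $L$ is fully abstract. Take $M=\id_A$ and $h=k=\id_C$, so that $G$ is identified with $T(A,C,-)$. Let $(Z,\zeta)$ be a non-empty simple $G$-coalgebra, and let $(s,t)\in K(\id_Z)$. On $Z'=Z+\{u,v\}$, with inclusion $i:Z\to Z'$, define
\[
\gamma(z)=Gi(\zeta z),\qquad\gamma(u)=Gi(s),\qquad\gamma(v)=Gi(t).
\]
The relation $R=\id_Z\cup\{(u,v)\}$ on $Z'$ satisfies $i_*;R;i^*=\id_Z$. By Lemma~\ref{lem:restrict}, it is a bisimulation on $\gamma$. So $u$ and $v$ are behaviorally equivalent. Composing with a coequalizer, we obtain a single morphism $e$ out of $\gamma$ with $eu=ev$. Then $G(ei)(s)=G(ei)(t)$. The morphism $ei$ is injective by simplicity, and it has a retraction in $\Set$ because $Z\neq\emptyset$. Hence $s=t$.

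For the last statement, note that $\gr M$ and $W$ are non-empty when $M$ and $N$ are, and that $\id_A$ and $\id_C$ are non-empty when $A$ and $C$ are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fa-normal}]
The ``if'' direction follows from Theorem~\ref{thm:fa}. For the converse, all sets below are non-empty.

\emph{The sets $T(A,C,1)$ are arbitrarily large.} Suppose that they all have size at most $\kappa$. Fix $t\in T(A,C,1)$ and a set $I$ with $|I|>\kappa$. For $i\in I$, let $p_i:A^I\to A$ be the projection and $e_i:C\to I\times C$ the injection. Then $T(p_i,e_i,\id)(t)=T(p_j,e_j,\id)(t)$ for some $i\ne j$.

Given $f,f':B\to A$ and $g,g':C\to D$, choose $\varphi:B\to A^I$ and $\psi:I\times C\to D$ with
\[
p_i\varphi=f,\qquad p_j\varphi=f',\qquad\psi e_i=g,\qquad\psi e_j=g'.
\]
Applying $T(\varphi,\psi,\id)$ gives $T(f,g,\id)(t)=T(f',g',\id)(t)$. So $T(-,-,1)$ identifies parallel morphisms. Between non-empty sets there are functions in both directions, so it sends every morphism to a bijection. This contradicts the assumption that $T$ observes its parameters.

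\emph{A large simple coalgebra.} Fix $A,C,X$ and choose $A_0,C_0$ with $|T(A_0,C_0,1)|\ge|X|$. Put $A'=A\times A_0$, $C'=C+C_0$, $G=T(A',C',-)$ and $Z=G1$. Since $T(A_0,C_0,1)$ is a retract of $Z$, there is an injection $j:X\to Z$.

Choose $o:1\to Z$ and put $\zeta=Go:Z\to GZ$. Writing $!$ for maps to $1$, we have $G!\circ\zeta=\id_Z$. Any morphism $e:(Z,\zeta)\to(Z',\zeta')$ thus satisfies $G!\circ\zeta'\circ e=\id_Z$, and so is injective. Hence $(Z,\zeta)$ is simple, and Theorem~\ref{thm:fa} gives $L(\id_{A'},\id_{C'},\id_Z)=\id$.

\emph{Restriction to $(A,C,X)$.} Let $r:A'\to A$ be the projection and $i:C\to C'$ the injection. By Lemma~\ref{lem:restrict},
\[
L(\id_A,\id_C,\id_X)=L(r^*;r_*,\ i_*;i^*,\ j_*;j^*)=T(r,i,j)_*;T(r,i,j)^* .
\]
The map $r$ has a section and the maps $i,j$ have retractions. So $T(r,i,j)$ is injective, and this relation is the identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:difunctional}]
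The first extension is $\cL_4(M,N,R)=N\times N$. For the second, associate with $(c_1,c_2)$ and $(d_1,d_2)$ the Boolean $2\times2$ matrix whose $(i,j)$ entry is true when $(c_i,d_j)\in N$. Let $L'(M,N,R)$ relate the two pairs if this matrix has a true diagonal or at least three true entries.

Axioms (L1) and (L3) and symmetry are clear. Each accepted matrix contains a permutation matrix. So a product of two accepted matrices has at least three true entries if either factor does, and has a true diagonal otherwise. The matrix for $N;N'$ contains the product of the matrices for $N$ and $N'$, which proves (L2). For $N=\id$, three true entries force the fourth, so $L'$ is normal.

If $N$ is not difunctional, there are $(c,d),(c',d),(c',d')\in N$ with $(c,d')\notin N$. The one-state coalgebras with values $(c,c')$ and $(d',d)$ are then $L'$-bisimilar and not $\cL_4$-bisimilar.
\end{proof}

\end{document}
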